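# HOW CLOSE IS PLANAR INVASION PERCOLATION TO CRITICAL PERCOLATION?

Claude

*Autonomous unpublished manuscript*

We determine where the resemblance between the two-dimensional invasion cluster and the incipient infinite cluster ends. Seen from an invaded site at distance $n$, the two clusters are close in total variation in windows much smaller than an explicit radius $r_*(n)$, and almost singular in much larger windows. This radius is smaller than the correlation length by a power of $n$. Up to logarithmic factors, we compute the overlap of the two laws beyond $r_*(n)$ and in boxes centered at the origin. Finally, we show that the invasion cluster is singular with respect to the cluster of the origin in every independent bond percolation, however its edge probabilities are chosen.

**1. Introduction.** Invasion percolation is a growth rule without parameters whose output looks like a large critical cluster. It is one of the few examples of self-organized criticality in which this resemblance can be examined rigorously. In the plane, two theorems describe it. Járai [11] proved that a fixed neighborhood of a distant invaded site asymptotically has the law of Kesten's incipient infinite cluster. Damron, Sapozhnikov and Vágvölgyi [7] asked how far the similarity goes, and proved that the laws of the entire clusters are mutually singular.

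These results leave open the scale at which the similarity breaks down and the rate at which the laws separate. We find both. We also show that the difference cannot be repaired by letting the percolation parameter vary in space.

### 1.1. *The model.*

Give the edges of $\mathbb Z^2$ independent weights $\tau_e$, uniform on $[0,1]$. Let $G_0$ consist of the origin. Given $G_{i-1}$, let $\Delta G_{i-1}$ be the set of edges which are not in $G_{i-1}$ but have an end in it. We obtain $G_i$ by adding the edge $e_i$ of least weight in $\Delta G_{i-1}$, together with its ends. The *invasion percolation cluster* (IPC) is $\mathcal S=\bigcup_iG_i$.

An edge is *$p$-open* if $\tau_e<p$, and *$p$-closed* otherwise. The $p$-open edges form Bernoulli percolation, with law $\mathbb P_p$, percolation probability $\theta(p)$ and critical point $p_c=1/2$. We write $\mathbb P_{cr}=\mathbb P_{p_c}$. The function $\theta$ is continuous and vanishes at $p_c$ [10]. Almost surely, $\limsup_i\tau_{e_i}=p_c$ [6].

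Kesten [12] showed that $\mathbb P_{cr}$, conditioned on an open path from the origin to distance $N$, has a weak limit $\nu$ as $N\to\infty$. The cluster $C(0)$ of the origin under $\nu$ is the *incipient infinite cluster* (IIC).

We now review related work. Singularity of the IPC and the IIC was first proved on regular trees [2]. The planar proof in [7] compares the spacings of disconnecting edges along a sparse sequence of scales. The scaling limit of the invasion on the triangular lattice was constructed in [9]. Another candidate for the infinite cluster at criticality was proposed in [5], where the edge probabilities decrease to $p_c$ with the distance from the origin.

Our proofs compare the number of edges of a cluster with the number of edges that it touches. This statistic comes from Aizenman, Kesten and Newman [1], and its law of large numbers for the invasion is in [6]. The corresponding change of measure goes back to Newman [15]. Nolin and Werner [17] observed that in the plane a near-critical bias outweighs its Gaussian fluctuations. They used this to separate near-critical from critical interfaces (see also [3]). We apply that mechanism to the invasion and prove matching bounds in the other direction.

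### 1.2. *Notation.*

Let $|x|$ be the maximum norm, $B(x,n)=\{y:|y-x|\le n\}$, $\partial B(x,n)=\{y:|y-x|=\lfloor n\rfloor\}$ and $\mathrm{Ann}(x;m,n)=B(x,n)\setminus B(x,m)$. We omit $x$ when $x=0$. An edge is in a set if both its ends are. For a graph $H$, the graph $H\cap B(r)$ consists of the vertices and edges of $H$ in $B(r)$. Set
$$\pi(m,n)=\mathbb P_{cr}(B(m)\leftrightarrow\partial B(n)),\qquad \pi(n)=\pi(0,n),\qquad s(n)=n^2\pi(n).$$
Thus $s(n)$ is the typical volume of a critical cluster of radius $n$. Let $p_n>p_c$ be the parameter with correlation length $n$ (see Section 2.1), and let
$$\varepsilon(n)=p_n-p_c.$$
Real arguments of these functions are rounded down.

Let $\mu_{x,r}$ be the law of $(\mathcal S-x)\cap B(r)$ given $x\in\mathcal S$, and let $\nu_r$ be the law of $C(0)\cap B(r)$ under $\nu$. We study the total variation distance
$$D(x,r)=d_{TV}(\mu_{x,r},\nu_r),$$
which is nondecreasing in $r$. The *overlap* of the two laws is
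$$1-D(x,r)=\min_A\,[\mu_{x,r}(A)+\nu_r(A^c)].\tag{1}$$

The constants $c,C$ are positive and finite, and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$. Logarithms are natural.

### 1.3. *Main results.*

#### 1.3.1. *The range of the local similarity.*

THEOREM 1.1. *There exist $a>0$ and $C$ such that, for all $x\ne0$ and all integers $1\le r\le|x|$,*
$$D(x,r)\le C\kappa^{a}\quad\text{and}\quad 1-D(x,r)\le C\kappa^{-a},\qquad\text{where }\kappa=\varepsilon(|x|)^2s(r).$$

Define $r_*(n)=\min\{r:\varepsilon(n)^2s(r)\ge1\}$. By Theorem 1.1 and (4) below, $D(x,r)\to0$ if $r/r_*(|x|)\to0$, and $D(x,r)\to1$ if $r/r_*(|x|)\to\infty$.

REMARK 1. Fixing $r$ recovers the theorem of [11]. The invasion near $x$ has correlation length of order $|x|$, so one might expect the similarity to hold whenever $r=o(|x|)$. It does not: by (4), (7) and Lemma 2.1, there is $\alpha>0$ with
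$$cn^{\alpha}\le r_*(n)\le Cn^{1-\alpha/2}.$$

#### 1.3.2. *The rate of separation.*

THEOREM 1.2. *There exist $c,C$ such that, if $n=|x|$ is large and $r_*(n)\le r\le cn$, then*
$$c\,\frac{\theta(p_c+s(r)^{-1/2})}{\pi(n)}\le1-D(x,r)\le(\log n)^C\,\frac{\theta(p_c+s(r)^{-1/2})}{\pi(n)}.$$

THEOREM 1.3. *There exist $c,C$ such that, for all large $n$,*
$$c\,\theta(p_c+s(n)^{-1/2})\le1-D(0,n)\le(\log n)^C\,\theta(p_c+s(n)^{-1/2}).$$

The right-hand side decays as a power of $n$, so Theorem 1.3 contains the singularity theorem of [7].

REMARK 2. The theorems do not assume that critical exponents exist. Suppose that the one-arm and four-arm exponents are $5/48$ and $5/4$, the values proved for site percolation on the triangular lattice [14, 19]. Then our results read
$$r_*(n)=n^{72/91+o(1)},\qquad 1-D(0,n)=n^{-455/3456+o(1)}.$$

#### 1.3.3. *Inhomogeneous percolation.*

THEOREM 1.4. *Let $(p_e)$ be any family of numbers in $[0,1]$, and open each edge $e$ independently with probability $p_e$. The law of the open cluster of the origin and the law of $\mathcal S$ are mutually singular.*

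In particular, this applies to all the clusters constructed in [5].

REMARK 3. We do not determine the logarithmic factors in Theorems 1.2 and 1.3, and all our results are planar. They do not settle the main problem in higher dimensions, which is whether two invasions must meet. They need not meet in high dimensions [20], and to our knowledge the question is open in dimensions four, five and six.

### 1.4. *Structure of the paper.*

Section 2 collects estimates for Bernoulli percolation. Section 3 describes the IPC inside an open circuit. We prove Theorem 1.1 in Section 4, Theorems 1.2 and 1.3 in Section 5, and Theorem 1.4 in Section 6.

**2. Correlation length and preliminary results.**

### 2.1. *Correlation length.*

Fix a small $\epsilon_0>0$. For $p>p_c$, let $L(p)$ be the least $n$ such that $[0,n]^2$ has an open horizontal crossing with $\mathbb P_p$-probability at least $1-\epsilon_0$. Set $p_n=\sup\{p:L(p)>n\}$. Russo–Seymour–Welsh (RSW) bounds hold at scales up to order $n$, for open and for closed dual crossings, uniformly in $p\in[p_c,p_n]$.

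### 2.2. *Preliminary results.*

The following facts are standard; see [13], [16] and [7], Section 2. There is $\alpha\in(0,1]$ such that they hold for all $1\le m\le n$.

1. By RSW,
$$\mathbb P_{cr}(\text{no open circuit around }0\text{ in }\mathrm{Ann}(m,n))+\pi(m,n)\le C(m/n)^\alpha.\tag{2}$$

2. The one-arm probability satisfies
$$\pi(m)\pi(m,n)\asymp\pi(n),\qquad \pi(n)\ge c(m/n)^{1/2}\pi(m).\tag{3}$$
Hence
$$c(n/m)^{3/2}\le s(n)/s(m)\le C(n/m)^2.\tag{4}$$

3. For $p\in[p_c,p_n]$, and also with $m=0$,
$$\mathbb P_p(B(m)\leftrightarrow\partial B(n))\le C\pi(m,n).\quad\text{Moreover,}\quad\theta(p_n)\asymp\pi(n).\tag{5}$$

4. Large closed circuits are unlikely:
$$\mathbb P_{p_m}(\text{a closed dual circuit of diameter}\ge n\text{ surrounds }0)\le Ce^{-cn/m}.\tag{6}$$

5. If $\pi_4(n)$ is the critical probability of four alternating arms from an edge to distance $n$, then
$$\varepsilon(n)n^2\pi_4(n)\asymp1,\qquad c(n/m)^\alpha\le\varepsilon(m)/\varepsilon(n)\le C(n/m)^2.\tag{7}$$

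6. (Reference [12], proof of Theorem 8.) At $p_c$,
$$\mathbb E_{cr}\big[\#\{v\in B(2n):v\leftrightarrow\partial B(v,n)\}^2\big]\le Cs(n)^2.\tag{8}$$

We record three consequences. For $p\in[p_c,p_r]$ and $0<|v|\le r$, independence gives $\mathbb P_p(0\leftrightarrow v)\le C\pi(|v|)^2\le C(r/|v|)\pi(r)^2$. Therefore
$$\sum_{v\in B(r)}\mathbb P_p(0\leftrightarrow v)\le Cs(r)\pi(r).\tag{9}$$
Next, $\theta(p)\asymp\pi(N)$ when $p_{N+1}<p\le p_N$. With (3) and (7), this gives
$$\theta(p_c+\delta')\le C(\delta'/\delta)^{1/\alpha}\theta(p_c+\delta),\qquad0<\delta\le\delta'\le1/2.\tag{10}$$
Finally,
$$\mathbb P_p(B(n)\leftrightarrow\infty)\asymp\theta(p)/\pi(n),\qquad p_c<p\le p_n.\tag{11}$$
For the upper bound, the left side is at most $C\pi(n,N)$, with $N$ as above. For the lower bound, use $\theta(p)\le\mathbb P_p(0\leftrightarrow\partial B(n))\mathbb P_p(B(n)\leftrightarrow\infty)$.

We also use the following *counting bound*. Suppose edges are examined one at a time, each chosen on the basis of earlier observations, and that $e$ is a success with conditional probability $p_e$. Fix a set $A$ of at most $Cn^2$ edges. Let $T$ be the number of edges of $A$ that are ever examined. By the Azuma–Hoeffding inequality and a union bound over the values of $T$,
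$$\mathbb P\Big(\Big|\sum_{e\in A\text{ examined}}(\mathbf 1_{\{e\text{ is a success}\}}-p_e)\Big|>\sqrt T\log n\Big)\le Cn^2e^{-2(\log n)^2}.\tag{12}$$
This applies to the exploration of an open cluster. It also applies to the invasion: an edge is examined when one of its ends is first invaded, and success means being $p$-open for a fixed $p$.

The next lemma is a form of the four-arm inequality discussed in [4]. We include the short proof, which uses the argument of [18].

LEMMA 2.1. *For all $n\ge1$, $\varepsilon(n)^2s(n)\ge c/\pi(n)\ge cn^\alpha$.*

PROOF. Let $f$ be the indicator of an open horizontal crossing of $B(2n)$ at $p_c$. Determine $f$ by following the interface from a corner. An edge $e$ of $B(n)$ is examined only if an open path and a closed dual path lead from it to the boundary. By FKG and self-duality, this has probability at most $C\pi(n)^2$.

Let $\xi_e=1$ if $e$ is open and $\xi_e=-1$ otherwise. By the separation of arms [13],
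$$\mathbb E_{cr}[f\xi_e]=\tfrac12\mathbb P_{cr}(e\text{ is pivotal})\ge c\pi_4(n).$$
Unexamined edges contribute nothing to this expectation, and the sum of $\xi_e$ over the examined edges is a martingale. By Cauchy–Schwarz,
$$cn^2\pi_4(n)\le\mathbb E_{cr}\Big[f\sum_{e\in B(n)\text{ examined}}\xi_e\Big]\le Cn\pi(n).$$
Now use (7) and (2). □

LEMMA 2.2. *Let $m\ge1$ and $r\ge Cm$ be integers, and let $p\in[p_c,p_r]$. There is an event $E$, determined by the edges of $\mathrm{Ann}(r/5,r)$, with $\mathbb P_p(E)\le Ce^{-cm}$ and the following property. If $0\leftrightarrow\partial B(r)$ and $E$ fails, then $0$ is connected within $B(r)$ to at least $cs(r)/m^2$ vertices.*

PROOF. Put $\rho=\lfloor r/4\rfloor$ and $w=\lfloor\rho/(10m)\rfloor$. A path from $0$ to $\partial B(r)$ contains a horizontal crossing of $\Pi=[\rho,2\rho]\times[-2\rho,2\rho]$, or the corresponding crossing of one of the three rotations of $\Pi$. It suffices to treat $\Pi$.

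Let $\gamma_1$ be the lowest open horizontal crossing of $\Pi$, let $\gamma_2$ be the lowest one strictly above $\gamma_1$, and so on. Every open horizontal crossing meets some $\gamma_i$. By RSW and the BK inequality, the expected number of the $\gamma_i$ is bounded.

Condition on $\gamma_1,\dots,\gamma_i$. The edges of the strip $[\rho,2\rho]\times\mathbb Z$ above $\gamma_i$ still have law $\mathbb P_p$. Complete them to an auxiliary configuration by giving all other edges fresh states. For $0\le k<m$, let $I_k$ be the interval of length $w$ starting at $\rho+(10k+4)w+1$. Let $y=(y_1,y_2)$ be a highest vertex of $\gamma_i$ with $y_1\in I_k$. The rectangle $U_k=I_k\times[y_2+1,y_2+4w]$ lies above $\gamma_i$. Let $A_k$ be the event that the auxiliary configuration has:

- an open circuit around $y$ in $\mathrm{Ann}(y;2w,3w)$;
- an open vertical crossing of $U_k$ whose cluster in $U_k$ has at least $cs(w)$ vertices.

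This event has probability at least $c$. Indeed, let $u$ be a vertex nearest the center of $U_k$. By (8) and the Paley–Zygmund inequality, with probability at least $c$ there are $cs(w)$ vertices of $B(u,w/10)$ joined to $\partial B(u,w/3)$. By RSW and FKG, at a constant cost we may add a circuit in $\mathrm{Ann}(u;w/10,w/3)$, a vertical crossing of $U_k$ through $B(u,w/10)$, and the circuit around $y$.

The events $A_k$ depend on disjoint boxes inside the strip, so they are independent. On $A_k$, the circuit around $y$ meets both the vertical crossing and $\gamma_i$. Its arc from the crossing to the first vertex of $\gamma_i$ lies above $\gamma_i$, and so is open in the true configuration.

Thus, with conditional probability at least $1-e^{-cm}$, the path $\gamma_i$ is connected within $[\rho,2\rho]\times[-3\rho,3\rho]$ to at least $cs(w)\ge cs(r)/m^2$ vertices. Let $E$ be the event that this fails for some $i$ in one of the four rectangles. □

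**3. Water levels.** The *level* of a vertex $v$ is
$$\ell(v)=\inf\{p:v\text{ lies in an infinite }p\text{-open cluster}\}.$$
Its distribution function is $\theta$. Hence it has no atoms and is a.s. larger than $p_c$. A step from $v$ along an edge $e$ is *admissible* if $\tau_e\le\ell(v)$. The level cannot increase along an admissible step, and steps along $p_c$-open edges are always admissible.

LEMMA 3.1. *Almost surely, $\mathcal S$ is the union of the admissible paths starting at $0$.*

PROOF. Let $v$ be an end of $e_i$ in $G_{i-1}$. For $p>\ell(v)$, an infinite $p$-open path from $v$ contains an edge of $\Delta G_{i-1}$, so $\tau_{e_i}<p$. Thus $e_i$ is admissible from $v$. By induction, $\mathcal S$ is contained in the union.

Conversely, suppose that $v$ is invaded at step $j$ and that an edge $e$ at $v$ is never invaded. We show that $\tau_e>\ell(v)$. All edges invaded after step $j$ are lighter than $e$. Let $t\le j$ be the last step with $\tau_{e_t}>\tau_e$, or $t=0$ if there is none.

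If $t\ge1$, all edges of $\Delta G_{t-1}$ are heavier than $e$, so none of them is invaded after step $t$. In either case, the edges $e_i$ with $i>t$ form an infinite connected graph containing every vertex added at step $t$ or later, and in particular $v$. Their weights are less than $\tau_e$, which forces $\tau_e>p_c$. Since $\limsup_i\tau_{e_i}=p_c$, we get $\ell(v)\le\sup_{i>t}\tau_{e_i}<\tau_e$. □

For a circuit $\mathcal C$ around the origin, let $Q_{p,\mathcal C}$ be $\mathbb P_p$ on the edges strictly inside $\mathcal C$, conditioned on $0\leftrightarrow\mathcal C$. Let $K$ be the cluster of $0$ formed by these edges. Let $K^+$ be the cluster of $0$ when the edges of $\mathcal C$ are also declared open.

Let $r\le R'<R$, and assume that $x=0$ or $|x|>R$. Let $\mathcal C$ be the outermost $p_c$-open circuit around $x$ in $\mathrm{Ann}(x;R',R)$, if there is one. The level takes a constant value $\ell_{\mathcal C}$ on $\mathcal C$. For an interval $I$, define
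$$F(I)=\{\mathcal C\text{ exists},\ x\in\mathcal S,\ \ell(x)=\ell_{\mathcal C}\in I\}.$$

LEMMA 3.2. *Given $F(I)$, the law of $(\mathcal S-x)\cap B(r)$ is a mixture of the laws of $K^+\cap B(r)$ under $Q_{p,\mathcal C'}$, where $p\in I$ and $\mathcal C'$ is a circuit around $0$ in $\mathrm{Ann}(R',R)$. If $x\neq0$, the condition $\ell(x)=\ell_{\mathcal C}$ follows from $x\in\mathcal S$.*

PROOF. Condition on $\mathcal C$ and on the weights on and outside it. The inside weights remain independent and uniform. The levels of the vertices on and outside $\mathcal C$ are determined, because a path through the interior can be rerouted along $\mathcal C$. If $x\ne0$, the origin is outside $\mathcal C$, so the event $\{\mathcal C\subset\mathcal S\}$ is determined too. When it fails, $\mathcal S$ misses $\mathcal C$ and its interior.

Every inside vertex has level at least $\ell_{\mathcal C}$. So inside edges of weight at most $\ell_{\mathcal C}$ are admissible in both directions. On the other hand, once an admissible path has visited a vertex of level $\ell_{\mathcal C}$, it uses only edges of weight at most $\ell_{\mathcal C}$. Almost surely, no inside weight equals $\ell_{\mathcal C}$.

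It follows that if $x\ne0$ and $\mathcal C\subset\mathcal S$, the part of $\mathcal S$ inside $\mathcal C$ is the $\ell_{\mathcal C}$-open cluster of $\mathcal C$. All its vertices have level $\ell_{\mathcal C}$. The same description holds if $x=0$ and $\ell(0)=\ell_{\mathcal C}$. In both cases, the only condition that $F(I)$ places on the inside weights is that $x$ be joined to $\mathcal C$ by an $\ell_{\mathcal C}$-open path. □

The next lemma follows the method of [11].

LEMMA 3.3. *Let $n=|x|\ge1$ and $1\le\lambda\le n$. Then $\mathbb P(x\in\mathcal S)\asymp\pi(n)$, and*
$$\mathbb P(\ell(x)>p_{n/\lambda}\mid x\in\mathcal S)\le Ce^{-c\lambda}.\tag{13}$$
*If $1\le R'<R<n$ and $I=[p_{\lambda n},p_{n/\lambda}]$, then*
$$\mathbb P(F(I)^c\mid x\in\mathcal S)\le C\lambda^{-\alpha}+C\sqrt\lambda\,(R'/R)^\alpha.\tag{14}$$

PROOF. We may assume that $n$ is large. Let $H_x$ be the event that $\mathrm{Ann}(n/4,n/2)$ contains a $p_c$-open circuit around $0$ and that $x$ is joined to $B(n/4)$ by a $p_c$-open path. By RSW and FKG, $\mathbb P(H_x)\ge c\pi(n)$. The invasion meets every circuit around $0$, so $H_x$ implies $x\in\mathcal S$.

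Suppose that $x\in\mathcal S$ and $q<\ell(x)<q'$. All vertices of an admissible path from $0$ to $x$ have finite $q$-open clusters. The union of these clusters is surrounded by a $q$-closed dual circuit of diameter at least $n$. Also, $x$ lies in an infinite $q'$-open cluster. By FKG, these two events are negatively correlated.

Take $q=p_{n/(2^j\lambda)}$ and $q'=p_{n/(2^{j+1}\lambda)}$ for each $j\ge0$ with $2^j\lambda\le n$, replacing the last $q'$ by $1$. By (3), (5) and (6),
$$\mathbb P(x\in\mathcal S,\ \ell(x)>p_{n/\lambda})\le C\pi(n)\sum_{j\ge0}(2^j\lambda)^{1/2}e^{-c2^j\lambda}.$$
This proves (13). With $\lambda=1$, it also gives $\mathbb P(x\in\mathcal S)\le\theta(p_n)+C\pi(n)\le C\pi(n)$.

Finally, $\mathbb P(\ell(x)<p_{\lambda n})=\theta(p_{\lambda n})\le C\lambda^{-\alpha}\pi(n)$. By FKG and (2),
$$\mathbb P(\ell(x)\le p_{n/\lambda},\ \mathcal C\text{ does not exist})\le C\sqrt\lambda\,\pi(n)(R'/R)^\alpha.$$
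These bounds and (13) give (14). □

**4. Proof of Theorem 1.1.** We first compare $Q_{p,\mathcal C}$ with the IIC.

PROPOSITION 4.1. *Let $1\le r\le R'<R$ and $p\ge p_c$. Let $\mathcal C$ be a circuit around $0$ in $\mathrm{Ann}(R',R)$. Then*
$$Q_{p,\mathcal C}(K\cap B(r)\ne K^+\cap B(r))\le C(r/R')^\alpha.\tag{15}$$
*Under $Q_{p,\mathcal C}$, the laws of $K\cap B(r)$ and $K^+\cap B(r)$ are both within total variation distance*
$$C(r/R')^\alpha+C(p-p_c)\sqrt{s(R)}\tag{16}$$
*of $\nu_r$.*

PROOF. If $\mathrm{Ann}(r,R')$ contains an open circuit around $0$, then $K$ and $K^+$ agree in $B(r)$. So (15) follows from FKG and (2), and it suffices to treat $K$.

*The case $p=p_c$.* We use a known coupling through open circuits (compare [8, 12]). Let $\mathcal C_1=\mathcal C$ and $\mathcal C_2=\partial B(N)$, with $N>R$. We sample three configurations on $B(N)$: $\omega$ with law $\mathbb P_{cr}$, and $\omega^i$ with law $\mathbb P_{cr}(\cdot\mid0\leftrightarrow\mathcal C_i)$ for $i=1,2$. We do so one edge at a time, from the conditional laws, with a common uniform variable for each edge. By FKG, each edge is open in $\omega^i$ with conditional probability at least $p_c$. Hence $\omega\le\omega^i$ on the sampled edges.

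First sample the edges not in $B(R')$. Then explore inward to find the outermost $\omega$-open circuit $\mathcal D$ around $0$ in $\mathrm{Ann}(r,R')$, without examining any edge inside it. If $\mathcal D$ exists, it is open in $\omega^1$ and $\omega^2$. Both then have conditional law $Q_{p_c,\mathcal D}$ inside $\mathcal D$, and we take them equal there. The two clusters of $0$ then agree in $B(r)$. By (2), the coupling fails with probability at most $C(r/R')^\alpha$.

Now let $N\to\infty$. By the same circuit argument, the cluster in $B(r)$ is determined by the edges of $B(N')$, except with probability $C(r/N')^\alpha$. This holds uniformly in $N>N'$, and also under $\nu$. So its law converges to $\nu_r$.

*The case $p>p_c$.* Put $\delta=p-p_c$. We may assume $\delta\le1/4$. Let $P$ and $P'$ be the laws of $K$ under the unconditioned measures $\mathbb P_p$ and $\mathbb P_{cr}$. Explore $K$ edge by edge. By the chain rule for relative entropy and (9),
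$$\mathrm{Ent}(P'\mid P)=-\tfrac12\log(1-4\delta^2)\,\mathbb E_{cr}[\text{number of examined edges}]\le C\delta^2s(R)\pi(R).$$
The Hellinger sum $h^2=\sum(\sqrt P-\sqrt{P'})^2$ is at most this entropy. The event $A=\{0\leftrightarrow\mathcal C\}$ is determined by $K$, and $P(A)\ge P'(A)\ge\pi(R)$. By Cauchy–Schwarz,
$$d_{TV}\big(P(\cdot\mid A),P'(\cdot\mid A)\big)\le\frac{\sum_A|P-P'|}{P(A)}\le\frac{2h}{\sqrt{P(A)}}\le C\delta\sqrt{s(R)}.$$
Together with the first case, this proves (16). □

### 4.1. *Small windows.*

Let $n=|x|$. We may assume that $\kappa$ is small. Set
$$M=\kappa^{-1/16},\qquad\lambda=M^\alpha,\qquad R'=Mr,\qquad R=M^2r.$$
By Lemma 2.1 and (4), $\kappa\ge c(r/n)^2$. Thus $r\le CM^{-8}n$, which gives $R<n$ and $\lambda\le n$. For $p\le p_{n/\lambda}$, (4) and (7) give
$$(p-p_c)\sqrt{s(R)}\le C\lambda^2M^2\sqrt\kappa\le CM^{-4}.$$
By Lemma 3.2, (14) and Proposition 4.1,
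$$D(x,r)\le C\big(M^{-\alpha^2}+M^{-\alpha/2}+M^{-4}\big).$$
This is the first inequality of Theorem 1.1.

### 4.2. *Large windows.*

For a subgraph $H$ of $B(r)$, let $O(H)$ be its number of edges. Let $T(H)$ be the number of edges of $B(r)$ with at least one end in $H$, and set
$$Z(H)=O(H)-\tfrac12T(H).$$
Note that $T(H)$ is at least the number of vertices of $H$.

We may assume that $\kappa$ is large. We first shrink the window. Let $r'$ be the least integer for which $\kappa'=\varepsilon(n)^2s(r')$ is at least $\sqrt\kappa$. Then $r'\le r$ and $\kappa'\asymp\sqrt\kappa$. Also $\kappa'\le(r')^2$, and
$$(r'/n)^2\le s(r')/s(n)\le C\kappa'/\kappa\le C/\kappa'.$$
Since $D(x,r)\ge D(x,r')$, we may replace $(r,\kappa)$ by $(r',\kappa')$. So assume
$$\sqrt\kappa\le r\le Cn/\sqrt\kappa.$$
Set $M=\kappa^{1/20}$, $\lambda=M^\alpha$, $R'=Mr$, $R=M^2r$ and $t=\kappa^{1/4}\sqrt{s(r)}$. Then $R<n/\lambda$.

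Let $p\in[p_c,p_{n/\lambda}]$ and let $\mathcal C$ be a circuit around $0$ in $\mathrm{Ann}(R',R)$. Evaluate $O$, $T$ and $Z$ on $K\cap B(r)$. Under $\mathbb P_p$, the variable $O-pT$ is the final value of a martingale along the exploration of $K$. By (9),
$$\mathbb E_p(O-pT)^2\le\mathbb E_pT\le Cs(r)\pi(r).$$
The event $0\leftrightarrow\mathcal C$ has probability at least $\pi(R)\ge c\pi(r)/M$. Therefore
$$Q_{p,\mathcal C}(|O-pT|\ge t)\le CM\kappa^{-1/2}.\tag{17}$$
Taking $p=p_c$ and using Proposition 4.1, we get
$$\nu_r(Z\ge t)\le CM\kappa^{-1/2}+CM^{-\alpha}.\tag{18}$$

Now suppose also that $p\ge p_{\lambda n}$, so that $p-p_c\ge c\lambda^{-2}\varepsilon(n)$. Let $E$ be the event of Lemma 2.2 with $m=\lceil M\rceil$. By independence,
$$Q_{p,\mathcal C}(E)\le\mathbb P_p(0\leftrightarrow\partial B(r/5))\,\mathbb P_p(E)/\pi(R)\le CMe^{-cM}.$$
When $E$ fails,
$$(p-p_c)T\ge cM^{-4}\varepsilon(n)s(r)=c\kappa^{3/10}\sqrt{s(r)}\ge2t.$$
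If the event in (17) fails as well, then $Z=(O-pT)+(p-p_c)T>t$. By Lemma 3.2, (14) and (15),
$$\mu_{x,r}(Z<t)\le C\big(M^{-\alpha^2}+M^{-\alpha/2}+M\kappa^{-1/2}+Me^{-cM}\big).$$
With (18) and (1), this proves the second inequality. □

**5. Proofs of Theorems 1.2 and 1.3.** The invasion can imitate the IIC in a window of radius $r$ by having a level within $s(r)^{-1/2}$ of $p_c$ there. The lower bounds use this strategy. The upper bounds show that no other strategy is substantially cheaper.

### 5.1. *Lower bounds.*

We treat the two theorems together, with $x=0$ and $r=n$ in Theorem 1.3. Take
$$R'=Mr,\qquad R=2Mr,\qquad p=p_c+\eta s(r)^{-1/2}.$$
For parameters in $[p_c,p]$, the bound (16) is at most $CM^{-\alpha}+C\eta M$. Fix $M$ large and then $\eta$ small, so that this is at most $1/2$.

In Theorem 1.2, choose $c$ so that $R<n/4$. Since $r\ge r_*(n)$, we may also decrease $\eta$ so that $p\le p_n$. Let $F=F([p_c,p])$. By Lemma 3.2, every set $A$ satisfies
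$$\mathbb P((\mathcal S-x)\cap B(r)\in A\mid F)+\nu_r(A^c)\ge1/2.$$
Hence (1) gives
$$1-D(x,r)\ge\tfrac12\,\mathbb P(F)/\mathbb P(x\in\mathcal S).\tag{19}$$

Suppose $x\ne0$. Then $F$ occurs if $\mathcal C$ exists, the event $H_x$ from the proof of Lemma 3.3 occurs, and $B(n/4)$ is joined to infinity by a $p$-open path. By FKG and (11), $\mathbb P(F)\ge c\theta(p)$.

Suppose $x=0$. Then $F$ occurs if $\mathcal C$ exists, $0$ is joined to $\partial B(R)$ by a $p_c$-open path, and $B(R')$ is joined to infinity by a $p$-open path. By Lemma 2.1, $p\le p_{R'}$ for large $n$. So FKG and (11) again give $\mathbb P(F)\ge c\theta(p)$.

By (10), $\theta(p)\ge c\,\theta(p_c+s(r)^{-1/2})$. Both lower bounds now follow from (19) and Lemma 3.3.

### 5.2. *Upper bounds.*

Fix a large $n$. Call a subgraph $H$ of $B(r)$ *$r$-regular* if
$$T(H)\ge s(r)(\log n)^{-5}\qquad\text{and}\qquad Z(H)\le\sqrt{T(H)}\,\log n.$$
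Put $q(r)=p_c+(\log n)^4s(r)^{-1/2}$ and $\gamma=\alpha/8$. We call a quantity *negligible* if it is at most $e^{-c(\log n)^2}$. By (10), $\theta(p_c+s(r)^{-1/2})\ge cn^{-1/\alpha}$ for the radii $r\le n$ considered below. So negligible terms do not affect the theorems.

LEMMA 5.1. *Let $(\log n)^{32/\alpha}\le r\le n$. Then:*

(a) *$q(r)\le p_{2r^{1+\gamma}}$;*

(b) *the $\nu_r$-probability of not being $r$-regular is negligible;*

(c) *for every $x$, the following event has negligible probability: $(\mathcal S-x)\cap B(r)$ is $r$-regular, but $B(x,r)$ is not joined to infinity by a $q(r)$-open path.*

PROOF. (a) Since $(\log n)^4\le r^{\alpha/8}$, Lemma 2.1 gives $q(r)-p_c\le Cr^{-3\alpha/8}\varepsilon(r)$. By (7), $\varepsilon(2r^{1+\gamma})\ge cr^{-\alpha/4}\varepsilon(r)$, which is larger when $n$ is large.

(b) Let $A$ be a cylinder event whose $\mathbb P_{cr}$-probability, given the edges not in $B(r)$, is always at most $b$. Then $\mathbb P_{cr}(A,\,0\leftrightarrow\partial B(N))\le b\,\pi(r,N)$. By (3), $\nu(A)\le Cb/\pi(r)\le Cb\sqrt n$.

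Apply this to the event of Lemma 2.2 with $m=\lceil(\log n)^2\rceil$. It shows that the condition on $T$ fails with negligible probability. For the condition on $Z$, consider first the cluster of $0$ within $B(N')$, where $N'>r$. Given the edges not in $B(r)$, explore this cluster and apply (12). The resulting bound is negligible, uniformly in $N'$. Now let $N'\to\infty$.

(c) Write $q=q(r)$. If there is no such path, every vertex of $B(x,r)$ has level at least $q$. By Lemma 3.1, every $q$-open edge of $B(x,r)$ with an invaded end is then invaded. By (12), except with negligible probability,
$$Z\ge(q-p_c)T-\sqrt T\log n.$$
If $T\ge s(r)(\log n)^{-5}$, the right side is at least $\sqrt T\,[(\log n)^{3/2}-\log n]$. This contradicts regularity. □

PROOF OF THEOREM 1.2. UPPER BOUND. Lemma 5.1 applies because $r\ge r_*(n)\ge cn^\alpha$. By (1), up to a negligible term,
$$1-D(x,r)\le\mathbb P\big(B(x,r)\text{ is joined to infinity by a }q(r)\text{-open path}\mid x\in\mathcal S\big).$$
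Take $\lambda=(\log n)^2$. By (13), at a negligible cost we may also require that $x$ be joined to $\partial B(x,r)$ by a $p_{n/\lambda}$-open path. This event has probability at most $C\sqrt\lambda\,\pi(r)$, and it is independent of the connection from $B(x,r)$ to infinity. By (11) and Lemma 3.3, the conditional probability that both occur is at most
$$\frac{C\sqrt\lambda\,\pi(r)}{\pi(n)}\cdot\frac{\theta(q(r))}{\pi(r)}.$$
Finally, (10) gives $\theta(q(r))\le(\log n)^C\theta(p_c+s(r)^{-1/2})$. □

PROOF OF THEOREM 1.3. UPPER BOUND. Let $r_j=\lceil n^{(1+\gamma)^{-j}}\rceil$. Let $J$ be the last index with $r_J\ge(\log n)^{32/\alpha}$. Then
$$r_0=n,\qquad r_{j-1}\le2r_j^{1+\gamma},\qquad J\le C\log\log n,\qquad r_J\le(\log n)^C.$$
In (1), let $A$ be the set of graphs $H$ such that $H\cap B(r_j)$ is $r_j$-regular for all $0\le j\le J$. By Lemma 5.1(b), $\nu_n(A^c)$ is negligible. By Lemma 5.1(c), except with negligible probability, $\mathcal S\cap B(n)\in A$ implies that:

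- $B(n)$ is joined to infinity by a $q(n)$-open path;
- for $1\le j\le J$, $B(r_j)$ is joined to $\partial B(r_{j-1})$ by a $q(r_j)$-open path.

These events depend on disjoint sets of edges. By Lemma 5.1(a), $q(n)\le p_n$ and $q(r_j)\le p_{r_{j-1}}$. So (3), (5) and (11) bound the probability that all of them occur by
$$C\,\frac{\theta(q(n))}{\pi(n)}\prod_{j=1}^JC\,\frac{\pi(r_{j-1})}{\pi(r_j)}=\frac{C^{J+1}\theta(q(n))}{\pi(r_J)}.$$
By (3) and (10), this is at most $(\log n)^C\theta(p_c+s(n)^{-1/2})$. □

**6. Proof of Theorem 1.4.** At each scale, the level of the invasion can be high or low, while the numbers $p_e$ are fixed in advance. We test whichever alternative they fit worse.

For large $n$, put $q_i=p_c+i\varepsilon(n)/3$ for $i=1,2,3$. Choose a deterministic set $A_n$ containing at least half of the edges of $\mathrm{Ann}(n,2n)$, such that one of the following holds:

(i) $p_e\le q_2$ for all $e\in A_n$;

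(ii) $p_e\ge q_2$ for all $e\in A_n$.

For a graph $H$, let $A_n(H)$ be the set of edges of $A_n$ with an end in $H$. Say that $H$ is *balanced at scale $n$* if
$$\Big|\sum_{e\in A_n(H)}(\mathbf 1_{\{e\in H\}}-p_e)\Big|\le|A_n(H)|^{1/2}\log n.\tag{20}$$
By (12) and the Borel–Cantelli lemma, the open cluster of the origin is a.s. balanced at all large scales. We show that $\mathcal S$ is a.s. unbalanced at infinitely many scales.

Let $V_n$ be the event that:

- $\mathrm{Ann}(3n,4n)$ contains a $p_c$-open circuit around $0$;
- at least $cs(n)$ ends of edges of $A_n$ are joined to $\partial B(4n)$ by $p_c$-open paths in $\mathrm{Ann}(n/2,4n)$.

By RSW, each end is so joined with probability at least $c\pi(n)$. Hence (8), Paley–Zygmund and FKG give $\mathbb P(V_n)\ge c$. On $V_n$ all these ends are invaded, so $|A_n(\mathcal S)|\ge cs(n)$.

In case (i), let $W_n$ be the event that a $q_3$-closed dual circuit surrounds $0$ in $\mathrm{Ann}(5n,8n)$. It is independent of $V_n$ and has probability at least $c$. On $W_n$, all levels in $B(2n)$ are at least $q_3$. So every $q_3$-open edge of $A_n(\mathcal S)$ is invaded.

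In case (ii), let $W_n$ be the event that $\mathrm{Ann}(n/2,n)$ contains a $p_c$-open circuit around $0$ and that $B(n/2)$ is joined to infinity by a $q_1$-open path. By FKG, (10) and (11), $\mathbb P(V_n\cap W_n)\ge c$. On $W_n$, every admissible path from $0$ to $\mathrm{Ann}(n,2n)$ crosses a circuit of level at most $q_1$. So every invaded edge of $A_n$ has weight at most $q_1$.

In both cases, $V_n\cap W_n$ has probability at least $c$ and does not depend on the edges of $B(n/2)$. By Kolmogorov's zero–one law, it a.s. occurs for infinitely many $n$.

Apply (12) to the invasion, with $p=q_3$ in case (i) and $p=q_1$ in case (ii). By Borel–Cantelli, a.s. for every large $n$ for which $V_n\cap W_n$ occurs, the left side of (20) for $H=\mathcal S$ is at least
$$\tfrac13\varepsilon(n)|A_n(\mathcal S)|-|A_n(\mathcal S)|^{1/2}\log n.$$
By Lemma 2.1, $\varepsilon(n)|A_n(\mathcal S)|^{1/2}\ge cn^{\alpha/2}$ for these $n$. Thus $\mathcal S$ is unbalanced at infinitely many scales. □
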